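\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsfonts,amsmath,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\wt}{\widetilde}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\re}{\mathrm{Re}}

\title[Power series and Siegel-type lower bounds]{Power series and Siegel-type lower bounds for $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thorner recently extended Siegel's theorem to Rankin--Selberg $L$-functions over a number field. For a fixed unitary cuspidal representation $\pi'$ of $\GL(n')$ and any $\varepsilon>0$, he showed that there is a constant $c>0$ such that
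\[
|L(\sigma,\pi\times\pi')|\geq c\,\fC_{\pi}^{-\varepsilon},\qquad \sigma\geq 1-c\,\fC_{\pi}^{-\varepsilon}
\]
for every unitary cuspidal representation $\pi$ of $\GL(n)$, where $\fC_\pi$ is the analytic conductor. We give a short proof that needs no power sums, no zero repulsion, no explicit formula, and no earlier quantitative zero-free region. It combines standard properties of $L(s,\pi\times\pi')$ with the inequalities of Cauchy, Cauchy--Schwarz, and Harnack. The same argument gives an effective version in the style of Tatuzawa.
\end{abstract}

\maketitle

\section{Introduction and main results}

We give a short proof of Thorner's Siegel-type lower bound \cite{Thorner} for standard and Rankin--Selberg $L$-functions. The proof in \cite{Thorner} first establishes a zero-free region by means of two power sum inequalities and then converts it into a lower bound. We bound $|L(1,\pi\times\pi')|$ directly, by comparing the coefficients of three power series centered at $s=2$.

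\subsection{Standard $L$-functions}

Fix a number field $F$ and integers $n,n'\geq 1$. We write $\fF_n$ for the set of unitary cuspidal automorphic representations of $\GL_n(\mathbb{A}_F)$. A representation $\pi\in\fF_n$ has a contragredient $\wt\pi$, an analytic conductor $\fC_\pi=\fC_{\wt\pi}\geq 1$, and twists $\pi[it]=\pi\otimes|\det|^{it}\in\fF_n$ for $t\in\mathbb{R}$.

Siegel \cite{Siegel} proved that $L(1,\chi)\gg_\varepsilon q^{-\varepsilon}$ for quadratic Dirichlet characters $\chi$ of conductor $q$, with an ineffective constant. Tatuzawa \cite{Tatuzawa} made the constant effective at the price of one exceptional character. For general $n$, Hoffstein and Ramakrishnan \cite{HR} studied exceptional zeros under a functoriality hypothesis. The unconditional extension of Siegel's theorem to all $n$ is the following.

\begin{theorem}[{Thorner \cite[Theorem~1.1]{Thorner}}]
\label{thm:standard}
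Let $\varepsilon>0$. There is an ineffective constant $c_1=c_1(n,F,\varepsilon)>0$ such that every $\pi\in\fF_n$ satisfies $|L(\sigma,\pi)|\geq c_1\fC_\pi^{-\varepsilon}$ throughout the range $\sigma\geq 1-c_1\fC_\pi^{-\varepsilon}$.
\end{theorem}

\subsection{Rankin--Selberg $L$-functions}

Let $(\pi,\pi')\in\fF_n\times\fF_{n'}$. Shahidi \cite{Shahidi} showed that $L(s,\pi\times\pi')$ has no zeros with $\re(s)\geq 1$. Brumley \cite{Brumley} made this quantitative, with an effective lower bound that is a fixed negative power of $\fC_\pi\fC_{\pi'}$. Harcos and Thorner \cite{HT,HT2} proved analogues of the theorems of Siegel and Tatuzawa when $\pi$ runs through the $\GL_1$-twists of one representation. The next theorem, whose proof is the purpose of this paper, lets $\pi$ run through all of $\fF_n$. Theorem~\ref{thm:standard} is the case where $\pi'$ is the trivial character.

\begin{theorem}[{Thorner \cite[Theorem~1.2]{Thorner}}]
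\label{thm:main}
Let $\pi'\in\fF_{n'}$ and $\varepsilon>0$. There is an ineffective constant $c_2=c_2(n,F,\pi',\varepsilon)>0$ such that every $\pi\in\fF_n$ satisfies
\[
|L(\sigma,\pi\times\pi')|\geq c_2\fC_\pi^{-\varepsilon},\qquad \sigma\geq 1-c_2\fC_\pi^{-\varepsilon}.
\]
\end{theorem}

\begin{remark}
Since $\fC_{\pi[it]}\ll_{n,F}\fC_\pi(|t|+3)^{n[F:\mathbb{Q}]}$, the theorem contains the corresponding bound at $\sigma+it$, with $\fC_\pi(|t|+3)$ in place of $\fC_\pi$.
\end{remark}

Call two cuspidal representations $\pi_1$ and $\pi_2$ \emph{close} if $\pi_1=\pi_2[it]$ for some $t\in[-1,1]$. On the way to Theorem~\ref{thm:main} we obtain a Tatuzawa-type refinement, which appears to be new.

\begin{theorem}
\label{thm:effective}
Let $\varepsilon>0$. There is an effectively computable constant $c_3=c_3(n,n',F,\varepsilon)>0$ with the following property. For each $\pi'\in\fF_{n'}$, there is $\pi_0\in\fF_n$ such that every $\pi\in\fF_n$ that is close to neither $\pi_0$ nor $\wt\pi'$ satisfies
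\[
|L(\sigma,\pi\times\pi')|\geq c_3(\fC_\pi\fC_{\pi'})^{-\varepsilon},\qquad \sigma\geq 1-c_3(\fC_\pi\fC_{\pi'})^{-\varepsilon}.
\]
\end{theorem}

\subsection{Comparison with the power sum approach}

The proof in \cite{Thorner} starts from the bounds of Brumley and Harcos--Thorner and a theorem of Landau--Page type. It detects a zero by Tur\'an's second main theorem, and it removes prime powers by Jiang's work on Hypothesis~H \cite{Jiang}. It then estimates a sum over primes by the explicit formula, zero counting, and the Deuring--Heilbronn phenomenon, which rests on a second power sum inequality. A further contour integration turns the resulting zero-free region into a lower bound.

We use none of these steps. Beyond the Euler product and the location of the poles, we quote three published facts about $L$-functions: the convexity bound, the nonnegativity of the coefficients of $\log L(s,\Pi\times\wt\Pi)$, and Shahidi's nonvanishing theorem. They are stated in Section~\ref{sec:properties}, and \cite{Thorner} relies on them too. Shahidi's theorem serves only to treat the two compact families that Theorem~\ref{thm:effective} leaves out.

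\subsection*{Notation}

We write $s=\sigma+it$, and we interpret $|L(s,\pi\times\pi')|$ as $+\infty$ at a pole. If $f$ is holomorphic near $s=2$, then we define its coefficients $[f]_k$ by
\[
f(s)=\sum_{k=0}^\infty [f]_k\,(2-s)^k.
\]
In Sections~\ref{sec:zero} and~\ref{sec:finish}, implied constants are effectively computable and depend only on $n$, $n'$, $F$, and a parameter $\delta$.

\section{Strategy for Theorem~\ref{thm:main}}
\label{sec:strategy}

\subsection{Holomorphic functions on a disc}

We need two textbook inequalities, in the following forms.

\begin{lemma}[Cauchy]
\label{lem:Cauchy}
Let $R>1$. If $f$ is holomorphic on $|s-2|\leq R$ and $|f|\leq X$ on the boundary, then for all $k\geq 0$,
\[
|[f]_k|\leq XR^{-k},\qquad \Big[\frac{f(s)}{(s-1)^2}\Big]_k=(k+1)f(1)+f'(1)+O_R(XR^{-k}).
\]
\end{lemma}

\begin{proof}
The first assertion is Cauchy's inequality. For the second, apply the first to the holomorphic function $(f(s)-f(1)-f'(1)(s-1))/(s-1)^2$. This is $O_R(X)$ on the boundary because $f(1)$ and $f'(1)$ are $O_R(X)$. Finally, $[(s-1)^{-1}]_k=1$ and $[(s-1)^{-2}]_k=k+1$.
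\end{proof}

\begin{lemma}[Harnack]
\label{lem:Harnack}
If $f$ is holomorphic and $0<|f|\leq X$ on $|s-1|<\delta$, then $|f(1)|\geq X^{-2}|f(1+\delta/2)|^3$.
\end{lemma}

\begin{proof}
The function $u=\log(X/|f|)$ is harmonic and nonnegative, so Harnack's inequality gives $u(1)\leq 3u(1+\delta/2)$.
\end{proof}

\subsection{The strategy}

\subsubsection*{Step 1 (Section~\ref{sec:finish})}
If $L(s,\pi\times\pi')$ has no zero near $s=1$, then Lemma~\ref{lem:Harnack} bounds $|L(1,\pi\times\pi')|$ from below. So we may suppose that some $L(s,\pi_0\times\pi')$ has a zero $\rho$ near $1$, not necessarily real. Put
\begin{equation}
\label{eqn:DF}
\begin{aligned}
D(s)&=L(s,\pi\times\wt\pi)L(s,\pi'\times\wt\pi')L(s,\pi\times\pi')L(s,\wt\pi\times\wt\pi'),\\
\sF(s)&=L(s,\pi_0\times\wt\pi)L(s,\pi_0\times\pi').
\end{aligned}
\end{equation}

\subsubsection*{Step 2 (Section~\ref{subsec:isobaric})}
The Cauchy--Schwarz inequality gives
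\begin{equation}
\label{eqn:key}
|[1/\sF]_k|^2\leq [D]_k\,[L(s,\pi_0\times\wt\pi_0)]_k.
\end{equation}

\subsubsection*{Step 3 (Section~\ref{sec:zero})}
If $|L(1,\pi\times\pi')|$ is very small, then the last two factors of $D$ almost cancel its double pole at $s=1$. By Lemma~\ref{lem:Cauchy}, the coefficients of $D$ then decay geometrically over a long range of $k$. By \eqref{eqn:key}, so do those of $1/\sF$. This is incompatible with the pole of $1/\sF$ at $\rho$.

\subsubsection*{What is new}
The dichotomy in Step~1 is Siegel's \cite{Siegel}, and choosing $\pi_0$ of nearly minimal conductor follows Tatuzawa \cite{Tatuzawa}. Expanding at $s=2$ and applying Cauchy's inequality is Estermann's method \cite{Estermann}. Deducing a lower bound at $s=1$ from a complex zero of another $L$-function goes back to Deuring and Heilbronn; see Pintz \cite{Pintz} for an elementary treatment. Brumley \cite{Brumley} exploited the factor $L(1,\pi\times\pi')$ in the polar part of $D$. The pair of products \eqref{eqn:DF}, and the idea of separating $\pi_0$ from $\wt\pi\boxplus\pi'$ by Cauchy--Schwarz, come from Thorner \cite{Thorner}.

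Our contribution is to compare $1/\sF$ with $D$, where \cite{Thorner} compares $\sF'/\sF$ with $D'/D$. This removes the need for both power sum inequalities. In $\sF'/\sF$, other zeros may cancel the contribution of $\rho$, whereas the other poles of $1/\sF$ all disappear on multiplying by $\sF(s)/(s-\rho)$. Likewise, estimating $D'/D$ requires information about the zeros of $D$, whereas estimating $D$ requires only convexity.

\section{Properties of $L$-functions}
\label{sec:properties}

\subsection{Rankin--Selberg $L$-functions}

Let $(\pi_1,\pi_2)\in\fF_{n_1}\times\fF_{n_2}$. The following facts are standard \cite{JPSS,JS,MW}; see \cite[Section~3]{HT} for a summary and for the definition of the analytic conductor. For $\sigma>1$, the function $L(s,\pi_1\times\pi_2)=L(s,\pi_2\times\pi_1)$ is an Euler product over the finite places, and its logarithm is an absolutely convergent Dirichlet series. It continues meromorphically to $\mathbb{C}$, and for $\tau\in\mathbb{R}$ we have
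\begin{equation}
\label{eqn:symmetries}
L(s,\pi_1[i\tau]\times\pi_2)=L(s+i\tau,\pi_1\times\pi_2),\qquad L(s,\wt\pi_1\times\wt\pi_2)=\overline{L(\overline{s},\pi_1\times\pi_2)}.
\end{equation}
If $\pi_1=\wt\pi_2[i\tau]$, then its only pole is a simple one at $s=1-i\tau$. If there is no such $\tau$, then it is entire.

\begin{lemma}[{\cite[Theorem~5.2]{Shahidi}}]
\label{lem:Shahidi}
The function $L(s,\pi_1\times\pi_2)$ has no zeros with $\sigma\geq 1$.
\end{lemma}

The next lemma is the convexity bound, which rests on work of Li \cite{Li}. It is \cite[Lemma~3.2]{HT} for the pair $(\pi_1[it],\pi_2)$, with the conductor bound of \cite[Lemma~A.2]{Humphries} inserted.

\begin{lemma}
\label{lem:convexity}
Put $P(s)=(s-p)/(s-p+2)$ if $L(s,\pi_1\times\pi_2)$ has a pole at $p$, and put $P(s)=1$ if it is entire. For $\eta>0$, $\sigma\geq 0$, and $|t|\leq 2$, we have the effective bound
\[
P(s)L(s,\pi_1\times\pi_2)\ll_{n_1,n_2,F,\eta}(\fC_{\pi_1}^{n_2}\fC_{\pi_2}^{n_1})^{\max\{1-\sigma,0\}/2+\eta}.
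\]
\end{lemma}

\subsection{Isobaric sums}
\label{subsec:isobaric}

Let $\Pi=\pi_1\boxplus\cdots\boxplus\pi_d$ and $\Pi'=\pi_1'\boxplus\cdots\boxplus\pi'_{d'}$ be isobaric sums of unitary cuspidal representations, with repetitions allowed. Contragredients and twists are taken summand by summand. Set $L(s,\Pi\times\Pi')=\prod_{i,j}L(s,\pi_i\times\pi_j')$. Collecting ideals of equal norm, we write
\[
\log L(s,\Pi\times\Pi')=\sum_{m=2}^\infty\frac{b_{\Pi\times\Pi'}(m)}{m^s},\qquad\sigma>1.
\]

\begin{lemma}[{\cite[Lemma~a]{HR}}]
\label{lem:nonneg}
For every such $\Pi$ and every $m\geq2$, we have $b_{\Pi\times\wt\Pi}(m)\geq 0$.
\end{lemma}

For cuspidal representations, the first inequality below is due to Brumley \cite[Proposition~A.1]{ST}. The second is a power series version of known inequalities for the Dirichlet coefficients of Rankin--Selberg $L$-functions and their reciprocals; compare \cite{HumphriesThorner,Jiang,JLW,LP,PT}. We derive both from Lemma~\ref{lem:nonneg}.

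\begin{lemma}
\label{lem:CS}
For all $m\geq 2$ and $k\geq 0$,
\begin{align}
\label{eqn:CS1}
|b_{\Pi\times\Pi'}(m)|^2&\leq b_{\Pi\times\wt\Pi}(m)\,b_{\Pi'\times\wt\Pi'}(m),\\
\label{eqn:CS2}
|[1/L(s,\Pi\times\Pi')]_k|^2&\leq [L(s,\Pi\times\wt\Pi)]_k\,[L(s,\Pi'\times\wt\Pi')]_k.
\end{align}
\end{lemma}

\begin{proof}
Choose $\tau\in\mathbb{R}$ with $m^{-i\tau}b_{\Pi\times\Pi'}(m)=-|b_{\Pi\times\Pi'}(m)|$. Apply Lemma~\ref{lem:nonneg} to the isobaric sum of $u$ copies of $\Pi[i\tau]$ and $v$ copies of $\wt\Pi'$. By \eqref{eqn:symmetries}, the result is
\[
u^2b_{\Pi\times\wt\Pi}(m)-2uv|b_{\Pi\times\Pi'}(m)|+v^2b_{\Pi'\times\wt\Pi'}(m)\geq 0.
\]
This holds for all positive integers $u$ and $v$, hence for all positive reals by homogeneity and continuity. This proves \eqref{eqn:CS1}.

Next, expand $L^{\pm1}=\exp(\pm\log L)$. The resulting series converges absolutely and uniformly near $s=2$, so we may take coefficients term by term:
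\[
[L(s,\Pi\times\Pi')^{\pm1}]_k=\sum_{j=0}^\infty\frac{(\pm1)^j}{j!}\sum_{m_1,\ldots,m_j\geq 2}[(m_1\cdots m_j)^{-s}]_k\prod_{i=1}^j b_{\Pi\times\Pi'}(m_i).
\]
The weights $[m^{-s}]_k=(\log m)^k/(k!\,m^2)$ are nonnegative. Take the minus sign, bound each $|b_{\Pi\times\Pi'}(m_i)|$ by \eqref{eqn:CS1}, and apply Cauchy--Schwarz to the sum over $(j,m_1,\ldots,m_j)$. By the same formula with the plus sign, the two resulting sums are the factors on the right of \eqref{eqn:CS2}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} (the auxiliary zero)}
\label{sec:zero}

Let $(\pi,\pi')\in\fF_n\times\fF_{n'}$ and $0<\delta\leq\frac1{20}$. Put
\[
n_0=\max\{n,n'\},\qquad M=(\fC_\pi\fC_{\pi'})^{6n_0\delta},\qquad r=1+\delta,\qquad \Delta=\{s\colon|s-2|\leq r^4\}.
\]
Note that $r^4\leq 1+5\delta\leq\frac54$. The goal of this section is the following bound.

\begin{proposition}
\label{prop:zero}
Let $\pi_0\in\fF_n$ satisfy $\fC_{\pi_0}\leq 2\fC_\pi$, and suppose that no two of $\pi$, $\pi_0$, and $\wt\pi'$ are close. If $L(s,\pi_0\times\pi')$ has a zero $\rho$ with $|\rho-1|<\delta$, then $|L(1,\pi\times\pi')|\gg M^{-27}$.
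\end{proposition}

\subsection{Initial estimates}

We first restate the convexity bound in this notation.

\begin{lemma}
\label{lem:disc}
Let $\pi_1,\pi_2\in\fF_n\cup\fF_{n'}$ have analytic conductors at most $2\fC_\pi\fC_{\pi'}$.
\begin{enumerate}
\item If $\pi_1$ and $\pi_2$ are not close, then $L(s,\pi_1\times\wt\pi_2)$ is holomorphic and $O(M)$ on $\Delta$.
\item The function $(s-1)L(s,\pi_1\times\wt\pi_1)$ is holomorphic and $O(M)$ on $\Delta$.
\item If $\sigma>1$, then $|L(\sigma,\pi\times\pi')|\gg M^{-1}\min\{\sigma-1,1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:convexity} with $\eta=\delta/2$ gives
\begin{equation}
\label{eqn:PM}
P(s)L(s,\pi_1\times\wt\pi_2)\ll M,\qquad \sigma\geq 1-5\delta,\quad|t|\leq 2,
\end{equation}
and this region contains $\Delta$. In case (1), a pole must have the form $p=1-i\tau$ with $|\tau|>1$. It lies at distance at least $\sqrt2-\frac54>0$ from $\Delta$, so $1/P(s)\ll1$ on $\Delta$. In case (2), $P(s)=(s-1)/(s+1)$. For (3), summing \eqref{eqn:CS1} in the form $|b_{\pi\times\pi'}|\leq\frac12(b_{\pi\times\wt\pi}+b_{\pi'\times\wt\pi'})$ and then using \eqref{eqn:PM} gives
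\[
|L(\sigma,\pi\times\pi')|^{-1}\leq L(\sigma,\pi\times\wt\pi)^{1/2}L(\sigma,\pi'\times\wt\pi')^{1/2}\ll M\,\frac{\sigma+1}{\sigma-1}.\qedhere
\]
\end{proof}

\subsection{Upper bounds}

Assume the hypotheses of Proposition~\ref{prop:zero}, write $\ell=|L(1,\pi\times\pi')|$, and define $D$ and $\sF$ by \eqref{eqn:DF}. By Lemma~\ref{lem:disc}, each of the four factors in
\[
f(s)=(s-1)^2D(s)=(s-1)L(s,\pi\times\wt\pi)\cdot(s-1)L(s,\pi'\times\wt\pi')\cdot L(s,\pi\times\pi')\cdot L(s,\wt\pi\times\wt\pi')
\]
is holomorphic and $O(M)$ on $\Delta$. Their derivatives at $s=1$ are therefore $O(M)$ too. By \eqref{eqn:symmetries}, the last two factors both have modulus $\ell$ at $s=1$, and each term in the product rule leaves at least one of them undifferentiated. Hence $f(1)$ and $f'(1)$ are $O(M^3\ell)$, and Lemma~\ref{lem:Cauchy} with $R=r^4$ gives
\[
[D]_k\ll M^4\big((k+1)\ell+r^{-4k}\big).
\]
The function $(s-1)^2L(s,\pi_0\times\wt\pi_0)$ is $O(M)$ on $\Delta$ and vanishes at $s=1$, so the same lemma gives
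\[
[L(s,\pi_0\times\wt\pi_0)]_k\ll M.
\]
Now \eqref{eqn:CS2} with $\Pi=\wt\pi\boxplus\pi'$ and $\Pi'=\pi_0$ is precisely \eqref{eqn:key}. We conclude that
\begin{equation}
\label{eqn:upper}
[1/\sF]_k\ll M^{5/2}\big(\sqrt{(k+1)\ell}+r^{-2k}\big),\qquad k\geq0.
\end{equation}

\subsection{Finishing the proof of Proposition~\ref{prop:zero}}

By Lemma~\ref{lem:disc}(1), both factors of $\sF$ are holomorphic and $O(M)$ on $\Delta$. The second vanishes at $\rho$, and $0<|2-\rho|<r$. Thus $H(s)=\sF(s)/(s-\rho)$ is holomorphic on $\Delta$. On the boundary of $\Delta$ we have $|s-\rho|\geq r^4-r$, so Lemma~\ref{lem:Cauchy} gives $[H]_j\ll M^2r^{-4j}$. We compare coefficients in the identity
\[
\frac{1}{s-\rho}=H(s)\cdot\frac1{\sF(s)}.
\]
The $k$-th coefficient on the left is $(2-\rho)^{-k-1}$. Therefore, by \eqref{eqn:upper},
\begin{align*}
r^{-k-1}\leq\Big|\sum_{j=0}^k[H]_j\,[1/\sF]_{k-j}\Big|
&\ll M^{9/2}\sum_{j=0}^k r^{-4j}\big(\sqrt{(k+1)\ell}+r^{-2(k-j)}\big)\\
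&\ll M^{9/2}\big(\sqrt{(k+1)\ell}+r^{-2k}\big).
\end{align*}
Multiply by $r^{k+1}$ and use $\sqrt{k+1}\ll r^k$. We obtain a number $X$, independent of $k$, such that $1\leq X\ll M^{9/2}$ and
\[
1\leq X\big(r^{2k}\sqrt{\ell}+r^{-k}\big),\qquad k\geq 0.
\]
Since $1<r<2$, we can choose $k$ with $2X\leq r^k\leq 4X$. Then $\frac12\leq16X^3\sqrt\ell$, and hence $\ell\gg X^{-6}\gg M^{-27}$.\qed

\section{Finishing the proof of Theorem~\ref{thm:main}}
\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:effective}]
Keep the notation of Section~\ref{sec:zero}, with $\delta=\min\{\frac1{20},\frac{\varepsilon}{174n_0}\}$, so that $M^{29}\leq(\fC_\pi\fC_{\pi'})^\varepsilon$. Given $\pi'$, let $\mathcal{E}$ be the set of $\pi\in\fF_n$ that are not close to $\wt\pi'$ and for which $L(s,\pi\times\pi')$ has a zero in $|s-1|<\delta$. If $\mathcal{E}$ is nonempty, choose $\pi_0\in\mathcal{E}$ with $\fC_{\pi_0}\leq2\inf_{\pi\in\mathcal{E}}\fC_\pi$. Otherwise, choose $\pi_0\in\fF_n$ arbitrarily.

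Let $\pi\in\fF_n$ be close to neither $\pi_0$ nor $\wt\pi'$. By Lemma~\ref{lem:disc}(1), $L(s,\pi\times\pi')$ is holomorphic and $O(M)$ on $\Delta$. If $\pi\notin\mathcal{E}$, then Lemmas~\ref{lem:Harnack} and~\ref{lem:disc}(3) give $|L(1,\pi\times\pi')|\gg M^{-5}$. If $\pi\in\mathcal{E}$, then Proposition~\ref{prop:zero} applies. In both cases,
\[
|L(1,\pi\times\pi')|\gg M^{-27}.
\]

For $|\sigma-1|\leq\delta$, the disc of radius $\delta$ about $\sigma$ lies in $\Delta$, so $L'(\sigma,\pi\times\pi')\ll M$. Hence there is an effective $c_4=c_4(n,n',F,\delta)\in(0,\delta]$ such that $|L(\sigma,\pi\times\pi')|\gg M^{-27}$ whenever $|\sigma-1|\leq c_4M^{-28}$. For $\sigma\geq1+c_4M^{-28}$, Lemma~\ref{lem:disc}(3) gives $|L(\sigma,\pi\times\pi')|\gg M^{-29}$. Since $1\leq M^{29}\leq(\fC_\pi\fC_{\pi'})^\varepsilon$, these two bounds prove the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
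Fix $\pi'$ and $\varepsilon$, and take $\pi_0$ from Theorem~\ref{thm:effective}. That theorem gives the required bound, with constant $c_3\fC_{\pi'}^{-\varepsilon}$, unless $\pi=\pi_1[it]$ with $\pi_1\in\{\pi_0,\wt\pi'\}$ and $|t|\leq1$.

For each of these two choices of $\pi_1$, the meromorphic function $1/L(s,\pi_1\times\pi')$ is bounded for $\sigma\geq2$ by absolute convergence, and it has no poles with $\sigma\geq1$ by Lemma~\ref{lem:Shahidi}. By compactness, there is $c_5=c_5(\pi_0,\pi')>0$ such that
\[
|L(\sigma,\pi_1[it]\times\pi')|=|L(\sigma+it,\pi_1\times\pi')|\geq c_5,\qquad\sigma\geq1-c_5,\quad|t|\leq1.
\]
Since $\fC_\pi\geq1$, the theorem holds with $c_2=\min\{c_3\fC_{\pi'}^{-\varepsilon},c_5\}$. The choice of $\pi_0$ depended only on $n$, $F$, $\pi'$, and $\varepsilon$, so the same is true of $c_2$.
\end{proof}

\end{document}
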